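\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\ecc}{\mathrm{ecc}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tr}{\mathrm{tr}}

\title{The slowest mode of a convex mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}

\begin{document}

\maketitle

\begin{abstract}
A convex body in $\R^{n+1}$, $n\ge2$, shrinks to a round point under the mean curvature flow, and the rescaled flow converges at a rate of at least $2/n$. The coefficient of the slowest term is a trace-free matrix $q$, which vanishes exactly when the arrival time is $C^3$. It is known that $q\neq0$ generically. We show that $q$ controls the whole history of the flow. Every convex body with lifespan $T$ satisfies $\mathrm{diameter}/\mathrm{inradius}\le C(n)(1+T|q|^n)$, with sharp exponent, and $q$ bounds the distance to the sphere at all times with constants depending only on $n$. So every sufficiently eccentric body converges at exactly the rate $2/n$, and the bodies with $C^3$ arrival time form a compact set up to similarity. This set meets every affine class. The main step is a Liouville theorem: the shrinking sphere is the only compact convex ancient solution with $q=0$, and in general the top eigenspace of $q$ determines the blowdown at time $-\infty$. We also show that, near its maximum, every convex arrival time is the arrival time of an ancient solution plus a $C^3$ function.
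\end{abstract}

\section{Introduction}

Let $n\ge2$ and let $K\subset\R^{n+1}$ be a convex body, that is, a compact convex set with nonempty interior. We move its boundary by
$$\frac{d}{dt}X=-H\nu,$$
where $H$ is the mean curvature and $\nu$ is the outer unit normal. The hypersurfaces $M_t=\partial K_t$ are at once smooth and strictly convex, and by Huisken's theorem \cite{Hu84} they shrink to a round point after a finite time $T$. We always translate so that the flow starts at time $-T$ and disappears at the origin at time $0$. Then
\begin{equation}\label{eq-graph}
M_t=\big\{\sqrt{2n|t|}\;e^{w(\omega,s)}\,\omega\ :\ \omega\in S^n\big\},\qquad s=-\tfrac12\ln|t|,
\end{equation}
and $w\to0$ smoothly as $s\to\infty$. The distance to the sphere will be measured by $\Theta(t)=\max|w(\cdot,s)|$. Put
$$\mu=\frac2n,\qquad \sigma=1+\frac6n.$$
These are the two slowest decay rates of the linearized equation.

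Ilmanen and Sesum \cite{IS} showed that $w=O(e^{-\mu s})$ and that this rate is attained by some perturbations of the sphere. More precisely, there is a matrix $q$ in the space $\mathcal S$ of trace-free symmetric matrices such that
\begin{equation}\label{eq-q}
e^{\mu s}w(\omega,s)\to-\langle q\omega,\omega\rangle\qquad\text{as }s\to\infty.
\end{equation}
Their motivation was a question of Kohn and Serfaty \cite{KS} on the arrival time $u$, defined by $u=t$ on $M_t$. This function is $C^2$ by \cite{Hu93}, and it is $C^3$ if and only if $q=0$. Strehlke \cite{St} found the possible leading terms when $q=0$. Sun and Xue \cite{SX} proved that $q\ne0$ for generic initial data. Huang and Zhu \cite{HZ} obtained expansions to every order and the sharp regularity $u\in C^{2,2/n}$.

These results describe the flow once it is close to a sphere, and their constants depend on the solution. They do not say which bodies converge slowly, or how $q$ is related to the shape of $K$. For instance, they leave open whether $q$ can vanish for a very long or very flat body. Our first theorem answers this. Let $\ecc(K)$ be the diameter of $K$ divided by its inradius, and let
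$$Q(K)=T^{1/n}q.$$
Both are invariant under translations and dilations.

\begin{theorem}\label{thm-rate}
There is $C=C(n)$ such that every convex body satisfies
\begin{equation}\label{eq-ecc}
\ecc(K)\le C\big(1+|Q(K)|^n\big),
\end{equation}
and, for all $t\in[-T,0)$,
\begin{equation}\label{eq-two-sided}
\frac1C\min\{1,|q||t|^{\mu/2}\}\le\min\{1,\Theta(t)\}\le C\Big(|q||t|^{\mu/2}+\big(|t|/T\big)^{\sigma/2}\Big).
\end{equation}
In particular, if $\ecc(K)>C$, the rate of convergence is exactly $2/n$. The exponent $n$ in (\ref{eq-ecc}) cannot be lowered.
\end{theorem}

Thus a flow with $|Q|$ large becomes round at the length scale $|q|^{-n/2}$, whatever its initial shape. Behind Theorem \ref{thm-rate} is a result on \emph{ancient solutions}, by which we always mean flows of convex bodies defined for all $t<0$.

\begin{theorem}\label{thm-ancient}
Let $K_t$ be an ancient solution, let $V$ be the eigenspace of the largest eigenvalue of $q$, and let $\dim V=m+1$.
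\begin{enumerate}
\item[(a)] If $m=n$, that is, if $q=0$, then $K_t$ is a shrinking ball.
\item[(b)] If $1\le m\le n-1$, then $K_t$ sweeps out $\R^{n+1}$, and $|t|^{-1/2}M_t$ converges to $V^\perp\times S^m(\sqrt{2m})$ as $t\to-\infty$.
\item[(c)] If $m=0$, then $K_t$ stays in a slab orthogonal to $V$.
\end{enumerate}
In all cases the width of $K_t$ in any direction of $V$ is twice its inradius.
\end{theorem}

The characterizations of the shrinking sphere by Huisken and Sinestrari \cite{HS} and by Haslhofer and Hershkovits \cite{HH} assume a bound that holds as $t\to-\infty$. In (a) the assumption is made only at the extinction point: an ancient solution with $C^3$ arrival time is round. The last statement is false for $n=1$, since the Angenent oval has arrival time $\ln(\cos x/\cosh y)$.

For the question of Kohn and Serfaty we obtain the following.

\begin{theorem}\label{thm-regularity}
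\begin{enumerate}
\item[(a)] The convex bodies with $C^3$ arrival time form a compact set modulo translations and dilations.
\item[(b)] For every convex body $K$, the map $A\mapsto Q(AK)$ sends $GL(n+1)$ onto $\mathcal S$. In particular, some linear image of $K$ has $C^3$ arrival time.
\item[(c)] Every $q\in\mathcal S$ is the coefficient of an ancient solution. If $u$ is the arrival time of a convex body, there is an ancient solution whose arrival time $U$ satisfies, near the origin,
$$|D^l(u-U)(X)|\le C_l|X|^{3+\frac6n-l}\qquad\text{for all }l\ge0.$$
In particular $u-U$ is $C^3$ there.
\end{enumerate}
\end{theorem}

We will use the following description of ancient solutions. It combines Wang's slab theorem \cite{Wa}, the noncollapsing of solutions that sweep out all of space \cite{BLL}, and the classification of ancient ovals in the recent preprints of Bamler and Lai \cite{BL} and of Choi, Du and Zhao \cite[Section 1.1]{CDZ}. The classification identifies these ovals with the family of Du and Haslhofer \cite{DH}.

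\begin{theorem}[\cite{Wa,BLL,BL,CDZ}]\label{thm-known}
An ancient solution is a shrinking ball, or stays in a slab, or is an oval. In the last case, after a rotation, there is $1\le k\le n-1$ such that $|t|^{-1/2}M_t\to\R^k\times S^{n-k}(\sqrt{2(n-k)})$ as $t\to-\infty$, and $M_t$ is a smooth limit of flows starting from ellipsoids $\sum X_i^2/a_i^2=1$ with $a_1,\dots,a_k\ge a_{k+1}=\dots=a_{n+1}$.
\end{theorem}

Most of our work concerns solutions in a slab. There are many of them, including asymmetric ones \cite{BLT}, and we use no classification. We prove that each is a union of balls centered on the middle plane of its slab. This amounts to the convexity of a certain function, and a lower bound for its Hessian survives until extinction with exactly the decay rate $2/n$.

Section \ref{sec-linear} contains the estimates near the sphere. In section \ref{sec-slab} we study the shape of solutions in a slab. Theorems \ref{thm-ancient}, \ref{thm-rate} and \ref{thm-regularity} are proved in sections \ref{sec-ancient}, \ref{sec-rate} and \ref{sec-regularity}, respectively.

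\section{Linearizing the rescaled flow near a sphere}\label{sec-linear}

We begin with two standard facts. First, convex hypersurfaces in a bounded region that enclose a fixed ball are locally uniformly Lipschitz graphs, so the interior estimates of \cite{EH} apply to them. Comparison with dilates then shows that the flow, its lifespan and its extinction point depend continuously on $K$ in the Hausdorff metric, with smooth convergence at intermediate times. Second, the support function satisfies $\partial_th(\nu,t)=-H(\nu,t)$, and the Harnack inequality \cite{An,Ha} says that
\begin{equation}\label{eq-harnack}
\sqrt{t+T}\,H(\nu,t)\quad\text{is nondecreasing in }t.
\end{equation}
For an ancient solution $H(\nu,t)$ itself is nondecreasing.

The function $w$ of (\ref{eq-graph}) satisfies, on the unit sphere,
\begin{equation}\label{eq-w}
w_s=\frac{e^{-2w}}{n}\Big(\Delta w-\frac{\nabla^2w(\nabla w,\nabla w)}{1+|\nabla w|^2}\Big)+1-e^{-2w}.
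\end{equation}
The linearization at $0$ is $L=\frac1n\Delta+2$. Its eigenvalues on spherical harmonics of degrees $0,1,2,3,\dots$ are $2,1,-\mu,-\sigma,\dots$. The rest of this section is a version of the asymptotics in \cite{IS,St} with uniform constants.

\begin{lemma}\label{lem-stable}
For all $\epsilon>0$ and $l$ there is $\delta>0$, depending only on $\epsilon,l,n$, such that $\|w(0)\|_{C^0}\le\delta$ implies $\|w(s)\|_{C^l}\le\epsilon$ for $s\ge1$, and $\|w(s)\|_{C^0}\le C(n)\|w(0)\|_{C^0}$ for $0\le s\le2$.
\end{lemma}

\begin{proof}
The last bound follows by comparison with constant initial data in (\ref{eq-w}). By interior estimates and interpolation, $w$ is small in $C^2$ at $s=1/2$. So the second fundamental form satisfies $h_{ij}\ge(1-\delta')\frac Hng_{ij}$ with $\delta'$ small, and this is preserved by the flow \cite{Hu84}.

A body with such pinching is close to a ball. Indeed, the trace-free Hessian of its support function $h$ is bounded by a small multiple of $\Delta h+nh$, whose integral is a multiple of the mean width. Hence any normalized limit as $\delta'\to0$ is a ball. Thus for $s\ge1/2$ we have $B(p,\rho)\subset K_t\subset B(p,(1+\delta'')\rho)$, with $\delta''$ small. Comparison with shrinking balls gives $\rho^2\le2n|t|$ and $|p|^2\le(1+\delta'')^2\rho^2-2n|t|$. So $w$ stays small in $C^0$, and hence in $C^l$.
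\end{proof}

\begin{proposition}\label{prop-local}
The limit (\ref{eq-q}) exists in $C^\infty(S^n)$. There is $\epsilon_1=\epsilon_1(n)\in(0,1)$ such that, for any two flows with $\|w(0)\|_{C^0},\|\tilde w(0)\|_{C^0}\le\epsilon_1$,
\begin{align}
|q-\tilde q|&\le C\|w(1)-\tilde w(1)\|_{L^2},\label{eq-lip}\\
\|w(s)-\tilde w(s)\|_{C^l}&\le C_l\big(|q-\tilde q|e^{-\mu s}+e^{-\sigma s}\big)\qquad(s\ge2).\label{eq-diff}
\end{align}
The constants depend only on $n$ and $l$.
\end{proposition}

\begin{proof}
For $s\ge1$ the difference $v=w-\tilde w$ solves $v_s=Lv+Ev$. Here $E$ is a linear operator of second order, whose coefficients are bounded in $C^2$ by $\eta(s)=C(\|w\|_{C^4}+\|\tilde w\|_{C^4})$. By Lemma \ref{lem-stable}, $\eta$ is as small as we like. For $s\ge2$, interior estimates bound $\|v(s)\|_{C^l}$ by $C_l\sup_{[s-1,s]}\|v\|_{L^2}$, so we may work in $L^2$.

Split $v=v_\uparrow+v_*+v_\downarrow$ into harmonics of degree less than, equal to and greater than $2$. Let $\alpha,\beta,\gamma$ be the norms of the three parts. Then
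\begin{align*}
\alpha'&\ge\alpha-C\eta(\alpha+\beta+\gamma),\\
\|v_*'+\mu v_*\|&\le C\eta(\alpha+\beta+\gamma),\\
\gamma'&\le-\sigma\gamma+C\eta(\alpha+\beta+\gamma).
\end{align*}
These follow by integration by parts. For the third we use $|\langle Ev_\downarrow,v_\downarrow\rangle|\le C\eta\|v_\downarrow\|_{H^1}^2\le-C\eta\langle Lv_\downarrow,v_\downarrow\rangle$. As in the lemma of Merle and Zaag \cite{MZ}, if $\alpha-\beta-\gamma$ were ever positive it would grow exponentially. Hence $\alpha\le\beta+\gamma$, and $(\beta+\gamma)'\le(-\mu+C\eta)(\beta+\gamma)$. Comparing each flow with the zero solution, we see that both decay at least like $\epsilon_1e^{-\mu s/2}$. So $\int_1^\infty\eta$ is also as small as we like.

Put $Y=e^{\mu s}v_*$ and $Z=e^{\mu s}\gamma$. Then
\begin{equation}\label{eq-YZ}
\|Y'\|\le C\eta(\|Y\|+Z),\qquad Z'\le-(\sigma-\mu)Z+C\eta(\|Y\|+Z).
\end{equation}
Thus $\|Y\|+Z\le C\|v(1)\|$, $Y$ has a limit $Y_\infty$, and $Z\to0$. Also $\alpha(s)\le C\int_s^\infty\eta(\beta+\gamma)=o(e^{-\mu s})$. This proves (\ref{eq-lip}), and (\ref{eq-q}) in $L^2$. Smooth convergence follows by interpolation.

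Finally, for $\delta>0$ let $g=\|Y_\infty\|+\delta+e^{-(\sigma-\mu)s}$ and $N=\sup_{s\ge1}(\|Y\|+Z)/g<\infty$. Integrate the first inequality of (\ref{eq-YZ}) from $\infty$ and the second from $1$. Since $g$ decreases and $e^{(\sigma-\mu)s}g$ increases, we get $N\le C+CN\int_1^\infty\eta$. So $N\le C$, and letting $\delta\to0$ gives (\ref{eq-diff}).
\end{proof}

Any flow satisfies $\|w(0)\|_{C^0}<\epsilon_1$ after a dilation. So by (\ref{eq-lip}), $q$ and $Q$ are continuous functions of the convex body.

\begin{lemma}\label{lem-compact}
Given flows with $T_j\to\infty$ and $\Theta_j(-1)\le\epsilon_1$, a subsequence converges to an ancient solution, smoothly on compact subsets of $(-\infty,0)$, and $q_j\to q$.
\end{lemma}

\begin{proof}
Lemma \ref{lem-stable} controls the flows for $t\ge-e^{-2}$. For $-T_j/2\le t\le-e^{-2}$, (\ref{eq-harnack}) gives $H\le C$. So these bodies contain a fixed ball and lie in $B(0,C(1+|t|))$. This gives a smooth limit, and $q_j\to q$ by (\ref{eq-lip}).
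\end{proof}

\section{The shape of an ancient solution in a slab}\label{sec-slab}

In this section $K_t$ is an ancient solution contained in a slab, and constants may depend on it. Write $X=(x,z)\in\R^n\times\R$, and choose coordinates so that the smallest such slab is $|z|<d$. For the moment the extinction point may lie at any height. Let $D_t$ be the projection of $K_t$ to $\R^n$, so that
$$K_t=\{x\in D_t,\ -f^-(x,t)\le z\le f^+(x,t)\}.$$
In the interior of $D_t$ the concave functions $f^\pm$ solve
\begin{equation}\label{eq-graphical}
f_t=a^{ij}f_{ij},\qquad a^{ij}=\delta_{ij}-\frac{f_if_j}{1+|\nabla f|^2}.
\end{equation}

By the Harnack inequality the curvature is bounded for $t\le-1$. So are its derivatives, and by Blaschke's rolling theorem $K_t$ has interior tangent balls of a fixed radius. Hence, if $t_j\to-\infty$ and $x_j\in D_{t_j}$, a subsequence of $K_{t_j+t}-(x_j,0)$ converges smoothly, with multiplicity one, to a flow of closed convex sets in $|z|\le d$, defined for all $t\in\R$. We call it a \emph{backward limit}.

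There is $c>0$ such that $H\ge c$ wherever $\nu$ is horizontal and $t\le-1$ (compare \cite{BLT}). Otherwise the strong maximum principle would give a backward limit whose boundary contains a vertical hyperplane. In terms of support functions this says that
\begin{equation}\label{eq-speed}
D_\tau\supset D_t+B(0,c(t-\tau))\qquad(\tau\le t\le-1).
\end{equation}

\begin{lemma}\label{lem-deep}
As $\ell\to\infty$,
$$\sup\{d-f^\pm(x,t):\ t\le-1,\ x\in D_t,\ \dist(x,\partial D_t)\ge\ell\}\to0.$$
\end{lemma}

\begin{proof}
The function $g=d-f^+$ is convex in $x$, takes values in $[0,2d]$ and solves $g_t=a^{ij}g_{ij}$. Fix $\theta\in(0,1)$ and a point $x_0\in D_t$ at distance at least $\ell$ from $\partial D_t$. By (\ref{eq-speed}), $g$ is defined on
$$\Omega=\{(x,\tau):\ \tau\le t,\ |x-x_0|\le\ell+\theta c(t-\tau)\}.$$
Given $\epsilon>0$, there is $(x_1,t_1)$, with $t_1\le-1$, such that $g(x_1,\tau)<\epsilon$ for all $\tau\le t_1$. Convexity on $B(x_1,c(t_1-\tau))$ then gives $g\le2d\theta+2\epsilon$ on the slices of $\Omega$ with $\tau$ sufficiently negative.

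Let $\gamma=\theta c/\sqrt n$ and
$$b(x,\tau)=e^{\gamma^2(\tau-t)}\sum_{i=1}^n\cosh\big(\gamma(x-x_0)_i\big).$$
Since $b$ is convex in $x$, we have $b_\tau=\Delta b\ge a^{ij}b_{ij}$. On the lateral boundary of $\Omega$, $b\ge\frac12e^{\gamma\ell/\sqrt n}$. The maximum principle, followed by $\epsilon\to0$, gives
$$g(x_0,t)\le2d\theta+4nd\,e^{-\gamma\ell/\sqrt n}.$$
Let $\ell\to\infty$ and then $\theta\to0$. The proof for $f^-$ is the same.
\end{proof}

For $n=2$ the next lemma is due to Bourni, Langford and Tinaglia \cite{BLT}.

\begin{lemma}\label{lem-reflect}
We have $f^+=f^-$.
\end{lemma}

\begin{proof}
Let $S(t)=\frac12\max(f^+-f^-)$. This is the least $\alpha$ such that the reflection of $K_t\cap\{z\ge\alpha\}$ across $z=\alpha$ lies in $K_t$. Such an inclusion is preserved by the flow (Alexandrov reflection, see \cite{CG}), so $S$ is nonincreasing. Suppose that $S_*=\lim_{t\to-\infty}S(t)>0$. Take a backward limit $K^\infty_t$ along points $x_j$ at which $S(t_j)$ is attained.

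The reflection of $K_t^\infty\cap\{z\ge S_*\}$ lies in $K^\infty_t$ for all $t$. The ends of the vertical chords over $x_j$ converge to points $(0,S_*\pm a)\in\partial K_0^\infty$. If $a>0$, the hypersurface and its reflection touch at the lower point. If $a=0$, the normal at $(0,S_*)$ is horizontal, so they are tangent at that point of the plane of reflection. By the strong maximum principle in the first case and the Hopf lemma in the second, they agree near the point at time $0$. Time slices of a smooth flow are real analytic, and $\partial K^\infty_0$ is either connected or a pair of horizontal hyperplanes. Hence $K_0^\infty$ is symmetric about $z=S_*$.

On the other hand, $D_{t_j}$ has diameter at most $C|t_j|$ and contains a ball of radius $c(|t_j|-1)$. By convexity, for each $\ell$ and large $j$ it contains a ball of radius $\ell$ within distance $C\ell$ of $x_j$. By Lemma \ref{lem-deep}, $\sup z=d$ and $\inf z=-d$ on $K^\infty_0$. This contradicts $S_*>0$. So $f^+\le f^-$, and the opposite inequality follows in the same way.
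\end{proof}

In particular the extinction point lies on $z=0$, and we take it to be the origin. Write $f=f^\pm$ and
$$\psi(x,t)=\tfrac12\big(|x|^2+f^2\big)+nt.$$
This is the function $\frac12|X|^2+nt$ on $M_t$. Like the coordinates $x_i$, it solves the heat equation on $M_t$. Our aim is to show that $\psi$ is convex in $x$.

Let $\hat\psi(\cdot,t)$ be the convex envelope of $\psi(\cdot,t)$ on $D_t$, and define $0\le\hat f\le f$ by $\hat\psi=\frac12(|x|^2+\hat f^2)+nt$. An affine minorant of $\psi$ corresponds to an inequality $\mathrm{const}-|x-p|^2\le f^2$ on $D_t$, and $f$ vanishes on $\partial D_t$. Therefore
\begin{equation}\label{eq-balls}
\hat f(x,t)^2=\max\big\{R^2-|x-p|^2:\ \overline B((p,0),R)\subset K_t\big\}.
\end{equation}
So $\hat f$ is continuous and positive in the interior of $D_t$, and $\psi$ is convex exactly when $K_t$ is a union of balls centered on $z=0$. The next lemma adapts the convex envelope method of Alvarez, Lasry and Lions \cite{ALL}.

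\begin{lemma}\label{lem-envelope}
In the interior of its domain, $\hat f$ is a viscosity supersolution of (\ref{eq-graphical}).
\end{lemma}

\begin{proof}
Let a smooth function $\phi$ touch $\hat f$ from below at $(x_0,t_0)$. Then $\eta=\frac12(|x|^2+\phi^2)+nt$ touches $\hat\psi$ from below. Let $P(x)$ be the affine function tangent to $\eta(\cdot,t_0)$ at $x_0$, and let $p=\nabla P$. By convexity, $P\le\hat\psi\le\psi$ at time $t_0$. Write
$$x_0=\sum_{i\ge1}\theta_ix_i,\qquad\hat\psi(x_0,t_0)=\sum_{i\ge1}\theta_i\psi(x_i,t_0),$$
a finite convex combination of points $x_i\in D_{t_0}$ with $\theta_i>0$. Then $\psi=P$ at each of these points.

The function $\Psi(X,t)=\frac12|X|^2+nt-P(x)$ solves the heat equation on $M_t$. It is nonnegative on $M_{t_0}$ and vanishes at $Y_i=(x_i,f(x_i,t_0))$. Its zero set in $\R^{n+1}$ at time $t_0$ is a sphere $\Sigma$ centered at $(p,0)$. This sphere is tangent to $M_{t_0}$ at each $Y_i$, and to the graph of $\phi$ at $Y_0=(x_0,\phi(x_0,t_0))$.

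Let $\rho_i$ be the linear reflection that exchanges $Y_0-(p,0)$ and $Y_i-(p,0)$, or the identity if $Y_i=Y_0$. It maps $T_{Y_0}\Sigma$ onto $T_{Y_i}M_{t_0}$. Denote horizontal parts by a bar, and fix $e\in T_{Y_0}\Sigma$. Since $\rho_ie-e$ is a multiple of $Y_i-Y_0$, there are numbers $\beta_i$ with
$$\overline{\rho_ie}=\bar e+\beta_i(x_i-x_0).$$
Let $Y_i(r,t_0)$ be the geodesic of $M_{t_0}$ through $Y_i$ with velocity $\rho_ie$, and let $Y_i(r,t)$ follow the normal motion. Put
$$\theta_i(r)=\frac{\theta_i(1-r\beta_i)}{\sum_j\theta_j(1-r\beta_j)},\qquad x(r,t)=\sum_i\theta_i(r)\,\overline{Y_i(r,t)}.$$
Because $\sum\theta_i(x_i-x_0)=0$, we have $\partial_rx(0,t_0)=\bar e$. By the definition of the envelope,
$$(\eta-P)(x(r,t),t)\le\sum_i\theta_i(r)\,\Psi(Y_i(r,t),t),$$
with equality at $(0,t_0)$. At time $t_0$ the functions $\eta-P$ and $\Psi|_{M_{t_0}}$ vanish, together with their gradients, at $x_0$ and $Y_i$ respectively. So differentiation gives
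$$\eta_t\ge\sum_i\theta_i\frac{d\Psi}{dt}(Y_i),\qquad D^2\eta(\bar e,\bar e)\le\sum_i\theta_i\nabla_M^2\Psi(\rho_ie,\rho_ie).$$
Sum the second inequality over an orthonormal basis of $T_{Y_0}\Sigma$, and use the heat equation. With $a^{ij}$ evaluated at $\nabla\phi$, we get
$$0\le\eta_t-a^{ij}\eta_{ij}=\phi\,(\phi_t-a^{ij}\phi_{ij}).$$
Since $\phi(x_0,t_0)>0$, the lemma follows.
\end{proof}

By Lemma \ref{lem-deep} and the curvature estimates, $f$ is $C^2$-close to the constant $d$ far from $\partial D_t$. If $x$ is such a point, then $D^2\psi\ge\frac12I$ on $B(x,4d)$. The ball tangent to $M_t$ at $(x,\pm f)$ projects into $B(x,4d)$, so it lies in $K_t$. We can therefore fix $\ell$ so that
\begin{equation}\label{eq-deep}
\hat f=f\ \text{ and }\ D^2\psi\ge\tfrac12I\qquad\text{if }t\le-1\text{ and }\dist(x,\partial D_t)\ge\ell.
\end{equation}
Put $t_*=-2-\ell/c$.

\begin{proposition}\label{prop-convex}
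For $t\le t_*$ the function $\psi(\cdot,t)$ is convex.
\end{proposition}

\begin{proof}
Let $Z(x,t)=u(x,\hat f(x,t))-t\ge0$, where $u$ is the arrival time. It vanishes exactly where $\hat f=f$. If $t\le t_*$ and $Z(x,t)>\ell/c$, then $x\in D_{t+\ell/c}$, and (\ref{eq-speed}) and (\ref{eq-deep}) give $Z(x,t)=0$. Hence $\delta=\sup_{t\le t_*}Z\le\ell/c$.

Suppose that $\delta>0$, and choose $(x_j,t_j)$ with $t_j\le t_*$ and $Z(x_j,t_j)\to\delta$. By (\ref{eq-deep}), $\dist(x_j,\partial D_{t_j})<\ell$. Translate $(x_j,t_j)$ to $(0,0)$ and pass to a limit. This is a backward limit, or a translate of the original flow if $t_j$ stays bounded. We use the same letters for it.

In the limit $\nu_z>0$ on $\{z>0\}$. Indeed, $\nu_z$ is a nonnegative solution of the linearized flow there, and a zero would force $M_t$ to contain a vertical ray. So $f$ is smooth inside $D_t$ and tends to $0$ at $\partial D_t$. By (\ref{eq-balls}), the functions $\hat f$ converge locally uniformly in the interior, and their limit is again a positive viscosity supersolution. By (\ref{eq-speed}), $D_\delta\subset\Int D_0$, and $D_0\ne\R^n$. Moreover
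$$\hat f(x,t)\ge f(x,t+\delta)\qquad\text{for }t\le0,\ x\in\Int D_{t+\delta}.$$
The point $(0,\hat f(0,0))$ lies on $M_\delta\cap\{z>0\}$. So $0\in\Int D_\delta$, and equality holds at $(0,0)$.

Equation (\ref{eq-graphical}) is locally uniformly parabolic near the smooth solution $f(x,t+\delta)$. The strong maximum principle for viscosity supersolutions \cite{DL} gives $\hat f(\cdot,0)=f(\cdot,\delta)$ on $\Int D_\delta$. But $\partial D_\delta$ is nonempty, and there $f(\cdot,\delta)=0<\hat f(\cdot,0)$. This contradiction shows that $\delta=0$.
\end{proof}

\section{The rate of convergence of an ancient solution}\label{sec-ancient}

We first finish the analysis in a slab, keeping the notation of section \ref{sec-slab}.

\begin{proposition}\label{prop-slab}
For an ancient solution in the slab $|z|<d$, the function $\psi(\cdot,t)$ is convex for all $t<0$, and $V$ is the $z$-axis.
\end{proposition}

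\begin{proof}
The arrival time is even in $z$. By Whitney's theorem \cite{Wh} it is a smooth function of $(x,z^2)$ away from the origin. Its derivative with respect to $z^2$ is negative, by strict convexity. Hence $F=f^2$ and $\psi$ are smooth up to $\partial D_t$, and $\nabla F$ is a nonzero inner normal there. Set
$$B=D^2\psi,\qquad\xi=\tfrac12\nabla F=\nabla\psi-x,\qquad N=F+|\xi|^2>0,\qquad\Gamma=\frac{\langle B\xi,\xi\rangle}N.$$
Then $a^{ij}=\delta_{ij}-\xi_i\xi_j/N$. Since the $x_i$ solve the heat equation, any smooth function $\phi(x,t)$ satisfies
\begin{equation}\label{eq-heat}
\Big(\frac d{dt}-\Delta_{M_t}\Big)\phi=\phi_t-a^{ij}\phi_{ij}
\end{equation}
on all of $M_t$. In particular $\psi_t=\tr B-\Gamma$. Let $\lambda(x,t)$ be the smallest eigenvalue of $B$. We estimate it in three steps.

\begin{step}[An inequality for $\lambda$]
Fix a unit vector $e\in\R^n$ and let $g=\psi_{ee}$. At a point where $Be=ge$, we have $\partial_e\xi=(g-1)e$, $\partial_e^2\xi=\nabla g$, and
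\begin{align*}
\partial_eN&=2g\langle\xi,e\rangle,\qquad\partial_e^2N=2\langle\xi,\nabla g\rangle+2g(g-1),\\
\partial^2_e\langle B\xi,\xi\rangle&=D^2g(\xi,\xi)+4(g-1)\langle\xi,\nabla g\rangle+2\langle B\xi,\nabla g\rangle+2g(g-1)^2.
\end{align*}
Differentiating $\psi_t=\tr B-\Gamma$ twice gives $\mathcal Lg=-\kappa g$ at that point, where
\begin{align*}
\mathcal L\phi&=\phi_t-a^{ij}\phi_{ij}-\langle b,\nabla\phi\rangle,\qquad b=\frac{4\xi-2B\xi+2\Gamma\xi}N,\\
\kappa&=\frac2N\Big((1-g)^2+\Gamma(1-g)+2\langle\xi,\nabla g\rangle-2\langle\xi,e\rangle\,\partial_e\Gamma\Big).
\end{align*}
Let $\bar\kappa(t)$ be the maximum of $|\kappa|$ over all $x\in D_t$ and unit vectors $e$. On $\partial D_t$ we have $N=|\xi|^2$, so $\langle b,\xi\rangle=4$ and $b$ points inward.

Suppose that a smooth function $\phi$ satisfies $\phi\le\lambda$ near $(x_0,t_0)$ for $t\le t_0$, with equality at that point. We allow $x_0\in\partial D_{t_0}$. Let $e$ be a unit eigenvector for $\lambda(x_0,t_0)$. Then $g-\phi$ has a minimum at the point, also when regarded as a function on the closed manifolds $M_t$. By (\ref{eq-heat}) and the direction of $b$, we get $\mathcal L(g-\phi)\le0$. Therefore
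\begin{equation}\label{eq-touch}
\mathcal L\phi\ge-\bar\kappa|\phi|\qquad\text{at }(x_0,t_0).
\end{equation}
\end{step}

\begin{step}[$\lambda>0$ on all of $D_{t_*}$]
For $t\le t_*$ we have $\lambda\ge0$ by Proposition \ref{prop-convex}, and $\lambda(\cdot,t)$ is positive somewhere by (\ref{eq-speed}) and (\ref{eq-deep}). By (\ref{eq-touch}) and the strong maximum principle, $\lambda>0$ on $\Int D_t$.

To reach the boundary, consider $\chi=F+2(t-t_*)+\delta$ on the collar $\{F\le\delta,\ t_*-\delta\le t\le t_*\}$. On $\partial D_t$ we have $F_t-a^{ij}F_{ij}=-2$ and $\langle b,\nabla F\rangle=8$, so $\mathcal L\chi=-8$. For small $\delta$ it follows that $\mathcal L\chi<-\bar\kappa|\chi|$ on the collar. Choose $\epsilon>0$ so that $\epsilon\chi<\lambda$ where $F=\delta$. This inequality also holds at $t=t_*-\delta$, where $\chi=F-\delta$. By (\ref{eq-touch}) there is no first point of contact. Hence $\lambda(\cdot,t_*)\ge\epsilon\delta$ on the collar.
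\end{step}

\begin{step}[The decay of $\lambda$]
Apply (\ref{eq-touch}) to functions of $t$ alone. Since again there is no first contact, for some $\epsilon>0$
\begin{equation}\label{eq-lambda}
\lambda(x,t)\ge\epsilon\exp\Big(-\int_{t_*}^t(\bar\kappa+1)\Big)\qquad(t_*\le t<0).
\end{equation}
So $\psi$ is convex at all times.

Let $r=|t|^{1/2}\to0$. By Proposition \ref{prop-local}, $w=O(r^\mu)$ in every $C^l$. By Whitney's theorem and the implicit function theorem, $r^{-2}F(rx,t)=2n-|x|^2+O(r^\mu)$ in $C^3$ up to the boundary. Hence $B$ and $\Gamma$ are $O(r^\mu)$, their gradients are $O(r^{\mu-1})$, $\xi=O(r)$, and $N=2nr^2(1+O(r^\mu))$. It follows that
$$\bar\kappa(t)=\frac{1+O(|t|^{1/n})}{n|t|}.$$
The error is integrable, so (\ref{eq-lambda}) gives $\lambda\ge\epsilon'|t|^{1/n}=\epsilon'r^\mu$ near $t=0$, with $\epsilon'>0$.
\end{step}

By symmetry, $q$ consists of an $n\times n$ block $q'$ and the entry $q_{zz}$. On $M_t$ we have $\psi=nr^2(e^{2w}-1)$. By (\ref{eq-q}), its leading term is
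$$-r^\mu\big(\langle q'x,x\rangle+q_{zz}(2nr^2-|x|^2)\big).$$
The convergence in (\ref{eq-q}) is smooth, so $r^{-\mu}B(0,t)\to2(q_{zz}I-q')$. By Step 3 this matrix is positive definite. Thus $V$ is the $z$-axis.
\end{proof}

For ovals we use the sign of the functions generated by rotations. Hoffman, Ilmanen, Mart\'in and White \cite{HIMW} used the same kind of monotonicity for translators.

\begin{proposition}\label{prop-oval}
For an oval as in Theorem \ref{thm-known}, $V=\{0\}\times\R^{n+1-k}$, and $w(\cdot,s)$ attains its minimum at every point of $V\cap S^n$.
\end{proposition}

\begin{proof}
The flow is invariant under the coordinate reflections and under $O(n+1-k)$. So $q$ is diagonal, with entries $q_i$, and $q_{k+1}=\dots=q_{n+1}$. Fix $i\le k<j$ and let
$$v=(\omega_j\partial_i-\omega_i\partial_j)w.$$
This function is odd in $\omega_i$ and in $\omega_j$, and it solves the linearization of (\ref{eq-w}) at $w$, which we write as $v_s=Lv+Ev$.

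For an ellipsoid, $v$ is a positive function times $(a_j^{-2}-a_i^{-2})\omega_i\omega_j$. The maximum principle on $\{\omega_i,\omega_j>0\}$ shows that $v\omega_i\omega_j\ge0$ along the approximating flows, and hence for the oval. Also $v\not\equiv0$, since the blowdown is not invariant under rotations of the $(i,j)$-plane.

The operator $E$ commutes with the coordinate reflections. So $E^*(\omega_i\omega_j)$ is odd in $\omega_i$ and in $\omega_j$, and
$$|E^*(\omega_i\omega_j)|\le C\|E^*(\omega_i\omega_j)\|_{C^2}|\omega_i\omega_j|\le\eta(s)|\omega_i\omega_j|,$$
where $\eta$ is locally bounded and $\eta=O(e^{-\mu s})$ as $s\to\infty$. Because $v\omega_i\omega_j$ has a sign, $y=\int v\omega_i\omega_j$ satisfies $|y'+\mu y|\le\eta y$. It is positive at some time, so
$$0<\lim_{s\to\infty}e^{\mu s}y(s)=2(q_j-q_i)\int\omega_i^2\omega_j^2.$$
This identifies $V$.

Finally, given $\omega$ with nonnegative coordinates, rotate each of $\omega_1,\dots,\omega_k$ in turn into the last coordinate. By the sign of $v$, this does not increase $w$. We end on $V\cap S^n$, where $w$ is constant.
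\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ancient}]
By Propositions \ref{prop-slab} and \ref{prop-oval}, the three cases of Theorem \ref{thm-known} give $m=n$, $m=0$ and $m=n-k$, with $V$ as stated. These values of $m$ are distinct, which proves (a), (b) and (c).

In a slab, $K_t$ is a union of balls centered on $z=0$. One of them contains the highest point, so its diameter is the vertical width. For an oval, the largest ball in $K_t$ centered at the origin touches $M_t$ in both directions $\pm e$, for each unit vector $e\in V$. So its diameter is the width in the direction $e$. No inscribed ball can have a larger diameter than a width.
\end{proof}

\section{The rate of convergence of an arbitrary convex solution}\label{sec-rate}

From now on, constants depend only on $n$ unless a fixed solution is being considered.

\begin{proof}[Proof of Theorem \ref{thm-rate}]
All the statements are invariant under dilations. For the lower bound in (\ref{eq-two-sided}) we may take $t=-1$ and assume that $\Theta(-1)\le\epsilon_1$. Then (\ref{eq-lip}) with $\tilde w=0$ and Lemma \ref{lem-stable} give $|q|\le C\Theta(-1)$.

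For the other statements, dilate so that $-1$ is the first time in $[-T,0)$ at which $\Theta\le\epsilon_1$. In particular $T\ge1$.

\begin{claim}\label{claim-alt}
Either $T\le C$ or $|q|\ge1/C$.
\end{claim}

If not, there are flows with $T_j\to\infty$, $q_j\to0$ and $\Theta_j(-1)=\epsilon_1$. Lemma \ref{lem-compact} gives an ancient solution with $q=0$ and $\Theta(-1)=\epsilon_1$. This contradicts Theorem \ref{thm-ancient}(a), and the claim follows.

For $t\ge-1$, Lemma \ref{lem-stable} and (\ref{eq-diff}) give
$$\Theta(t)\le C\big(|q||t|^{\mu/2}+|t|^{\sigma/2}\big).$$
By Claim \ref{claim-alt}, $|t|^{\sigma/2}$ is at most $C(|t|/T)^{\sigma/2}$ or at most $C|q||t|^{\mu/2}$. For $t\le-1$, the claim shows that $|q||t|^{\mu/2}+(|t|/T)^{\sigma/2}\ge1/C$. This proves (\ref{eq-two-sided}).

The body $K$ contains $K_{-1}$, and hence a ball of radius $1/C$. At time $-e^{-2}$ the support function and the mean curvature are at most $C$. By (\ref{eq-harnack}),
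$$h(\nu,-T)\le C+C\int_{-T}^{0}\frac{\sqrt T}{\sqrt{t+T}}\,dt\le CT.$$
So $\ecc(K)\le CT$. Claim \ref{claim-alt} gives $T\le C(1+T|q|^n)$, and (\ref{eq-ecc}) follows.

To see that the exponent is sharp, fix an ancient solution in a slab; such solutions exist by \cite{Wa,BLT}. By (\ref{eq-speed}), $\ecc(K_t)$ grows at least linearly in $|t|$, while $|Q(K_t)|^n=|t||q|^n$.
\end{proof}

\section{Consequences for the regularity of the arrival time}\label{sec-regularity}

We first pass from $w$ to $u$; compare \cite{IS,St,HZ}.

\begin{lemma}\label{lem-arrival}
If two flows have the same $q$, their arrival times satisfy $|D^l(u-\tilde u)|\le C_l|X|^{2+\sigma-l}$ near the origin, with constants depending on the flows. The arrival time is $C^3$ in $\Int K$ if and only if $q=0$.
\end{lemma}

\begin{proof}
Let $\tau=\ln(\sqrt{2n}/|X|)$ and $\omega=X/|X|$. Then $u=-e^{-2s}$, where $s(\omega,\tau)$ solves $s-w(\omega,s)=\tau$. If $q=\tilde q$, then (\ref{eq-diff}) and (\ref{eq-w}) show that $w-\tilde w$ and all its derivatives in $(\omega,s)$ are $O(e^{-\sigma s})$. So $s-\tilde s$ and all its derivatives in $(\omega,\tau)$ are $O(e^{-\sigma\tau})$. This is the first assertion. Since $2+\sigma>3$, comparison with the shrinking ball shows that $u\in C^3$ when $q=0$.

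In general,
$$u=-\frac{|X|^2}{2n}e^{-2w}=-\frac{|X|^2}{2n}-\frac{2|X|^{2+\mu}}{(2n)^{1+\mu/2}}\big(\langle q\omega,\omega\rangle+o(1)\big).$$
If $u$ is $C^3$, the even part of $u+|X|^2/2n$ is $o(|X|^3)$. As $\mu\le1$, this forces $q=0$.
\end{proof}

We also record a consequence of (\ref{eq-two-sided}). There is $\epsilon_2(n)>0$ such that $\Theta(-1)\le\epsilon_1$ whenever $|q|=\epsilon_2$ and $T$ is large. Together with Lemma \ref{lem-compact}, this gives:

\begin{lemma}\label{lem-limit}
Let $|Q(K_j)|\to\infty$, and dilate $K_j$ so that $|q_j|=\epsilon_2$. Then a subsequence of the flows converges to an ancient solution with $q=\lim q_j$.
\end{lemma}

Part (b) below is proved by a degree argument. Degree arguments are used in \cite{HIMW} to prescribe the curvatures at the tip of a translator, and in \cite{CDZ} to prescribe the backward asymptotics of an oval.

\begin{proof}[Proof of Theorem \ref{thm-regularity}]
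(a) By Lemma \ref{lem-arrival}, these bodies form the zero set of the continuous map $Q$. By (\ref{eq-ecc}) their eccentricities are bounded. Blaschke's selection theorem gives compactness.

(b) For a convex body $K'$, let $J(K')\in\mathcal S$ be the trace-free part of $\frac12\ln\mathrm{Cov}(K')$, where $\mathrm{Cov}$ is the covariance matrix of the uniform measure. A convex body lies between two dilates of its ellipsoid of inertia whose ratio depends only on $n$. So there is $C_0(n)$ such that $\ecc(K')\le C_0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $J(K')=0$;
\item[(ii)] the width of $K'$ along some eigenvector for the largest eigenvalue of $J(K')$ is twice the inradius.
\end{enumerate}
By continuity and compactness, there is $\Lambda$ such that $|Q|<\Lambda$ whenever $\ecc\le C_0$.

After a linear map we may assume that $\mathrm{Cov}(K)=I$. Then $J(e^BK)=B$ for all $B\in\mathcal S$. The map $\Phi(B)=Q(e^BK)$ is continuous, and by (\ref{eq-ecc}) we have $|\Phi(B)|\to\infty$ as $|B|\to\infty$. To prove that $\Phi$ is onto, it suffices to show that on every large sphere $|B|=R$ the map $-\Phi$ is homotopic to the inclusion in $\mathcal S\setminus\{0\}$.

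Along a flow, $Q(K_t)=|t|^{1/n}q$. So for large $R$ we can run the flow of $e^BK$ until the unique time at which $|Q|=\Lambda$. Call the resulting body $K^B$; it depends continuously on $B$. By (i), $J$ does not vanish on the way. The inclusion is therefore homotopic to $B\mapsto J(K^B)$.

We claim that for large $R$ the segment from $J(K^B)$ to $-\Phi(B)$ misses $0$. Otherwise there are $B_j$, with $|B_j|\to\infty$, such that $J(K^{B_j})$ is a positive multiple of $\Phi(B_j)$. Lemma \ref{lem-limit} then gives an ancient solution whose slice $K'$ at time $-(\Lambda/\epsilon_2)^n$ satisfies $|Q(K')|=\Lambda$ and $J(K')=\beta q$ with $\beta\ge0$. By the last assertion of Theorem \ref{thm-ancient}, $K'$ satisfies (ii). Hence $|Q(K')|<\Lambda$, a contradiction. This completes the homotopy.

(c) For $q=0$ take the shrinking ball. For $q\ne0$, part (b) gives bodies with $Q(K_j)=jq$. By Lemma \ref{lem-limit} there is an ancient solution with coefficient $\epsilon_2q/|q|$, and one of its dilates has coefficient $q$. The estimate for $u-U$ is Lemma \ref{lem-arrival}.
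\end{proof}

\begin{remark}
The ancient solution in (c) need not be unique. For $n=2$, the solutions of \cite{BLT} with the symmetry of a regular polygon all have, by Proposition \ref{prop-slab}, a coefficient that is a positive multiple of $\mathrm{diag}(-1,-1,2)$. We do not know whether an oval is determined by its coefficient. The constant in Theorem \ref{thm-rate} comes from a compactness argument and is not explicit.
\end{remark}

\end{document}
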